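# A short proof of the Petrovskiĭ criterion for the $p$-parabolic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björn, Björn and Gianazza determined, apart from one endpoint case, when the tip of the domain $|x|<K(-t)^q$, $-1<t<0$, is a regular boundary point for $\partial_tu=\Delta_pu$. We give a short proof directly from the definition of the Perron solution. One explicit formula gives supersolutions for all the regular cases: degenerate, linear and singular. It also gives regularity in the endpoint case $q=1/p$, for every $1<p<2$ and in every dimension.

## 1. Introduction

Let $n\ge1$, $1<p<\infty$ and $K,q>0$. We consider the equation
$$
Lu:=\partial_tu-\Delta_pu=0,\qquad \Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u),
$$
in the domain
$$
\Theta=\{(x,t)\in\mathbb R^n\times\mathbb R:\ |x|<K(-t)^q,\ -1<t<0\},
$$
whose tip is $O=(0,0)$.

**Theorem.**

* *If $p>2$, then $O$ is regular for $\Theta$ if and only if $q>1/p$.*
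* *If $1<p\le2$, then $O$ is regular for $\Theta$ if and only if $q\ge1/p$.*

### Previous results

Except for the case $p<2$, $q=1/p$, this is the main theorem of Björn, Björn and Gianazza [2, Theorem 1.1]. It builds on work of Petrovskiĭ [6], Lindqvist [5], Kilpeläinen and Lindqvist [4], and Björn, Björn, Gianazza and Parviainen [3].

The substantial part is regularity, which has been proved by four separate arguments.

1. For $p>2$ and $q>1/p$, the proof of [2, Theorem 6.1] first replaces the profile of the domain by a smooth one with a monotonicity property. It then constructs and estimates a family of barriers modelled on the Barenblatt solution. It also uses the characterization of regularity by barrier families and the restriction and localization principles [3, Theorem 3.3, Propositions 3.4 and 3.5].
2. For $p=2$, the paper [2] quotes Petrovskiĭ's iterated logarithm criterion [6].
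3. For $p<2$ and $q>1/p$, it quotes a separate result, [3, Proposition 7.1].
4. The case $p<2$, $q=1/p$ was left open in [2]. Avelin and Parviainen [1, Proposition 8.4] recently settled it for $n\ge2$ and $2n/(n+1)<p<2$, as an application of their Wiener criterion for arbitrary bounded open sets.

### What is new

Section 3 replaces all four arguments by one elementary construction. It uses no Barenblatt solution, capacity, barrier characterization, pasting, localization or scaling, and no result about the heat equation. As a by-product, we obtain the endpoint $q=1/p$, $p<2$ in the remaining cases $n=1$ and $1<p\le 2n/(n+1)$. To my knowledge these cases are new.

The irregularity proof in [2] was already short. Section 4 uses the same two functions as [2], and verifies them in full for every $K$ without preliminary reductions.

Some ingredients have precedents. For $p=2$, the function $\psi$ in Section 3 is an exponential of $|x|^2/(-t)$, as in Petrovskiĭ's barriers. Supersolutions that are small, rather than zero, at the boundary point are also used in [1], where they are built from capacitary potentials. The term $\varepsilon/(-t)$ in Section 4 is a standard device.

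## 2. Definitions and one computation

We use the definitions of [2, 3]. A function $u:\Theta\to(-\infty,\infty]$ is *$p$-superparabolic* if it is lower semicontinuous, is finite on a dense set, and has the following property in every space-time box $Q\Subset\Theta$: a weak solution $h\in C(\overline Q)$ with $h\le u$ on the parabolic boundary of $Q$ satisfies $h\le u$ in $Q$.

For $f\in C(\partial\Theta)$, the *upper class* $\mathcal U_f$ consists of the $p$-superparabolic functions $u$ that are bounded below and satisfy
$$
\liminf_{\Theta\ni\zeta\to\xi}u(\zeta)\ge f(\xi)\qquad\text{for all }\xi\in\partial\Theta .
$$
The *upper Perron solution* is $\overline Hf=\inf_{u\in\mathcal U_f}u$. The point $O$ is *regular* if $\overline Hf(\xi)\to f(O)$ as $\Theta\ni\xi\to O$, for every $f\in C(\partial\Theta)$.

We quote only two basic facts about Perron's method. Both hold in every bounded open set, and both are also used in [2].

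**(A)** *A continuous weak supersolution is $p$-superparabolic* ([4, Lemma 3.1], [3, Lemma 2.7]). By integration by parts, this applies whenever $u$ and its flux $|\nabla u|^{p-2}\nabla u$ are $C^1$ and $Lu\ge0$ pointwise. As usual, the flux is $0$ where $\nabla u=0$.

**(B)** *The lower Perron solution lies below the upper one, that is, $-\overline H(-f)\le\overline Hf$* ([3, Theorem 2.6 and the text after Definition 2.8]).

Throughout, put
$$
s=-t,\qquad p'=\frac p{p-1},\qquad \beta=\min\Bigl\{q,\frac1p\Bigr\},\qquad z=\frac1{p'}\Bigl(\frac{|x|}{s^\beta}\Bigr)^{p'} .
$$
In $\Theta$ we have $0<s<1$ and
$$
0\le z\le Zs^{(q-\beta)p'}\le Z,\qquad\text{where } Z=K^{p'}/p'. \tag{1}
$$
Since $p'>1$, the function $z$ is $C^1$ for $s>0$, including on the axis $x=0$. It satisfies
$$
|\nabla z|^{p-2}\nabla z=\frac{x}{s^{\beta p}},\qquad x\cdot\nabla z=p'z,\qquad \partial_tz=\frac{\beta p'z}{s}.
$$
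Suppose that $\Phi$ is nondecreasing and that $\Phi$ and $G=(\Phi')^{p-1}$ are $C^1$ on $[0,\infty)$. Then the flux of $\Phi(z)$ is the $C^1$ field $G(z)\,x/s^{\beta p}$, and so
$$
\partial_t\Phi(z)=\frac{\beta p'z\,\Phi'(z)}{s},\qquad
\Delta_p\Phi(z)=\frac{nG(z)+p'zG'(z)}{s^{\beta p}}. \tag{2}
$$
Every supersolution below has the form $\pm\Phi(z)+h(t)$ with $h$ smooth for $t<0$. Such a function has the smoothness required in (A), and $L(\pm\Phi(z)+h)=\pm L\Phi(z)+h'$.

## 3. Regularity

Assume that $q>1/p$, or that $q=1/p$ and $p\le2$. Then $\beta=1/p$. Fix $f\in C(\partial\Theta)$ and $\varepsilon>0$, and let
$$
\psi=\delta e^{z}.
$$
Since $z$ is bounded, we can choose $\delta>0$ so small that $\psi\le\varepsilon$ in $\Theta$. If $p\le2$, we also arrange that $\psi^{2-p}\le p(p-1)$ in $\Theta$; for $p=2$ this just says $1\le2$. By (2),
$$
E:=s(\Delta_p\psi-\partial_t\psi)=n\psi^{p-1}+z\psi^{p-1}\Bigl(p-\frac{\psi^{2-p}}{p-1}\Bigr).
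$$
The first term is at least $n\delta^{p-1}$. The second term is nonnegative if $p\le2$. If $q>1/p$, it tends to $0$ uniformly as $s\to0$, by (1). In either case,
$$
E\ge\eta:=\tfrac12\delta^{p-1}\qquad\text{in $\Theta$, for all small $s$.}
$$
By continuity, we also have $f\le f(O)+\varepsilon$ on $\partial\Theta$ for all small $s$. Since $E$ and $f$ are bounded, there is therefore a constant $C\ge\eta$ such that
$$
E\ge\eta-Cs\quad\text{in }\Theta,\qquad\qquad f\le f(O)+\varepsilon+Cs\quad\text{on }\partial\Theta. \tag{3}
$$

Put $a=\eta/(2C)\in(0,1)$ and
$$
\boxed{\,w=f(O)+2\varepsilon-\psi+C(2s^a-s).\,}
$$
By the first inequality in (3),
$$
sLw=E-\eta s^a+Cs\ge\eta(1-s^a)\ge0 ,
$$
so $w$ is $p$-superparabolic by (A). Since $\psi\le\varepsilon$ and $s^a\ge s$, we have $w\ge f(O)+\varepsilon+Cs$. The second inequality in (3) now shows that $w\in\mathcal U_f$. Hence
$$
\limsup_{\xi\to O}\overline Hf(\xi)\le\limsup_{\xi\to O}w(\xi)\le f(O)+2\varepsilon .
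$$
Letting $\varepsilon\to0$ gives $\limsup_{\xi\to O}\overline Hf(\xi)\le f(O)$. Applying this to $-f$ and using (B), we get
$$
\liminf_{\xi\to O}\overline Hf(\xi)\ge-\limsup_{\xi\to O}\overline H(-f)(\xi)\ge f(O).
$$
Thus $O$ is regular. $\qquad\blacksquare$

## 4. Irregularity

In the remaining cases $\beta=q$, so $z=Z$ on the lateral boundary of $\Theta$ and $z=0$ on the axis. Following [2, Section 5 and Proposition 6.2], we choose a supersolution $u$ as follows.

* If $q<1/p$, let
$$u=z-\frac{n}{1-pq}\,s^{1-pq}.$$
By (2), $\Delta_pu=ns^{-pq}$, and so $Lu=qp'z/s\ge0$.

* If $q=1/p$ and $p>2$, let
$$u=\frac{c}{k}\,z^k,\qquad k=\frac{p-1}{p-2}>1.$$
Since $(k-1)(p-1)=k$, we have $G(z)=c^{p-1}z^k$ in (2). Hence, for sufficiently small $c>0$,
$$
sLu=cz^k\Bigl(\frac1{p-1}-c^{p-2}(n+kp')\Bigr)\ge0.
$$

In both cases $u$ is bounded and continuous on $\overline\Theta\setminus\{O\}$. At $O$ it tends to $0$ along the axis, and to a constant $m>0$ along $\partial\Theta$, namely $m=Z$ or $m=cZ^k/k$. So setting $f=u$ on $\partial\Theta\setminus\{O\}$ and $f(O)=m$ defines a function $f\in C(\partial\Theta)$.

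For $\varepsilon>0$ we have $L(u+\varepsilon/s)=Lu+\varepsilon/s^2\ge0$, and $u+\varepsilon/s\to\infty$ at $O$. Thus $u+\varepsilon/s\in\mathcal U_f$ by (A). Letting $\varepsilon\to0$ gives $\overline Hf\le u$, and so
$$
\limsup_{t\to0^-}\overline Hf(0,t)\le0<m=f(O).
$$
Hence $O$ is irregular. This completes the proof of the theorem. $\qquad\blacksquare$

## 5. Remarks

**Why the construction works.** For $p\ne2$, a large multiple of a supersolution need not be a supersolution. This is why [2, 3] need families of barriers. In our function $w$, the part $-\psi$ that depends on $x$ stays small. The large constant multiplies only a function of time, which does not affect $\Delta_pw$. Near the tip, $L(-\psi)\ge\eta/s$. Since $1/s$ is not integrable, this surplus can absorb an arbitrarily large decrease in time, however small $\eta$ is. The choice $a=\eta/(2C)$ does exactly that.

**More general regular domains.** Section 3, with $\beta=1/p$, applies unchanged to any open set $\Omega\subset\mathbb R^n\times(-1,0)$ with $O\in\partial\Omega$ such that

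* $|x|^p/(-t)$ is bounded in $\Omega$, and
* if $p>2$, then $|x|^p/(-t)\to0$ as $\Omega\ni(x,t)\to O$.

The length of the time interval is immaterial, since $(x,t)\mapsto(\lambda x,\lambda^pt)$ preserves both the equation and these conditions. So the same proof gives the finer result [2, Theorem 6.1] on bounded domains $|x|<\zeta(t)$ with $\zeta(t)=o((-t)^{1/p})$, with no regularization of $\zeta$.
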